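\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{propos}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vare}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title[Sharp projection theorems with expansions]{Sharp Projection Theorems in the Presence of Expansions}
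\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the mass that a measure of dimension $\alpha$ typically gives to a box moved by the unipotent subgroup in an irreducible representation of $\SL_2(\R)$.

For non-integer $\alpha$ the bound is optimal up to a constant factor. For integer $\alpha$ it contains a power of a logarithm, and some such power is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Marstrand's theorem says that almost every orthogonal projection of a Borel set has the largest possible Hausdorff dimension. F\"assler and Orponen~\cite{FO} conjectured that in $\R^3$ a non-degenerate one parameter family of projections is already enough. This was proved in~\cite{KOV,PYZ} for projections to lines and in~\cite{GGG} for projections to planes. Gan, Guo, and Wang~\cite{GGW} extended it to the osculating spaces of a non-degenerate curve in any dimension. The corresponding positive measure theorems are in~\cite{GGG,Har} for $\R^3$, and are due to Jeon and Oh~\cite{JO} in general.

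In applications to homogeneous dynamics~\cite{LMW,LMWY}, the projection is followed by a diagonal element which expands the coordinates at different rates. One then has to estimate the mass of boxes with several different side lengths; this is also the subject of the multislicing theorems of B\'enard and He~\cite{BH}. Lin and Ohm~\cite{LO} studied the model family
\[
\pi_{t,r}(x,y,z)=\Bigl(e^t\bigl(x+ry+\tfrac{r^2}{2}z\bigr),\ y+rz\Bigr),\qquad t\ge0,\quad r\in[0,1].
\]
For a discretized measure of dimension $\alpha\in[1,3/2]$, they showed that the preimage of a typical $\delta$-ball has mass $\ll_\vare e^{-t/10}\delta^{\alpha-\sqrt\vare}$. They also noted that a saving of $e^{(1-\alpha)t}$ is available for $\alpha\in[1,2]$.

Our first theorem gives the optimal saving, with no loss in $\delta$. We use the maximum norm throughout, $B(w,s)$ is the closed ball, and $|\cdot|$ is Lebesgue measure. The conventions for $\ll$ are in \S\ref{subsec:const}.

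\begin{thm}\label{thm:three}
Let $0<\alpha<2$, and let $\mu$ be a Borel probability measure on $\R^3$ such that
\[
\mu(B(w,s))\le C_0s^\alpha\qquad\text{for all $w\in\R^3$ and all $s\ge\delta_0$.}
\]
Let $t\ge0$, $\delta\ge e^t\delta_0>0$, $A\ge1$, and $\vare>0$. There is $\mathcal E\subset[0,1]$ with $|\mathcal E|\le A^{-1/12}$ with the following property. For each $r\in[0,1]\setminus\mathcal E$ there is a set $F_r$ with $\mu(F_r)\ge1-A^{-1/12}$ such that every $w\in F_r$ satisfies
\begin{multline*}
\mu\bigl(\{w':\|\pi_{t,r}(w')-\pi_{t,r}(w)\|\le\delta\}\bigr)\\
\ll_{\alpha,\vare}AC_0\delta^\alpha\cdot
\begin{cases}
e^{-\alpha t}&\text{if }0<\alpha<1,\\
(1+t)^{2+\vare}e^{-t}&\text{if }\alpha=1,\\
e^{-t}&\text{if }1<\alpha<2.
\end{cases}
\end{multline*}
\end{thm}

\begin{remark}
Taking $A=\delta^{-\vare}$ gives exceptional sets of the size in~\cite[Thm.~1.1]{LO}, but $A$ may also be a constant. By Theorem~\ref{thm:sharp} below, the dependence on $t$ and $\delta$ is optimal when $\alpha\neq1$. When $\alpha=1$, the exponent $2+\vare$ cannot be replaced by any number less than $2$.
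\end{remark}

Theorem~\ref{thm:three} is a special case of a result for all boxes and all dimensions. Let $n\ge1$, and let $V=\R^{n+1}$, with coordinates $w_0,\dots,w_n$, be the irreducible representation of $\SL_2(\R)$ in which the upper unipotent and the diagonal subgroups act by
\[
(u_rw)_j=\sum_{i\ge j}\frac{r^{i-j}}{(i-j)!}w_i,\qquad (a_tw)_j=e^{(n/2-j)t}w_j.
\]
Thus $\frac{\mathrm d}{\mathrm dr}(u_rw)_j=(u_rw)_{j+1}$. A \emph{shape} is a tuple $\bb=(b_0,\dots,b_n)$ with $0<b_0\le\dots\le b_n<\infty$, and $P(\bb)=\prod_j[-b_j,b_j]$. For a finite Borel measure $\nu$ and a Borel set $E\subset V$, put
\[
m^E_\nu(r,w)=\nu\bigl(\{w':u_r(w'-w)\in E\}\bigr),\qquad m_\nu^\bb=m_\nu^{P(\bb)}.
\]
We omit the subscript when the measure is $\mu$. Given a nonzero finite measure $\mu$, we equip $[0,1]\times V$ with the probability measure $\Prob=\mathrm{Leb}\times\mu/\mu(V)$, and write $\|f\|_\tau=(\int|f|^\tau\dd\Prob)^{1/\tau}$ for $\tau>0$. We fix the exponents
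\[
q=\frac1{n^2+n},\qquad \bar q=\frac1{n^2+n-1}.
\]
For $0<\alpha<n+1$ and $k=\lfloor\alpha\rfloor$, Falconer's singular value function~\cite{Fal} is
\[
\phi^\alpha(\bb)=b_0\cdots b_{k-1}\,b_k^{\alpha-k}.
\]

\begin{thm}\label{thm:main}
Let $0<\alpha<n+1$, let $k=\lfloor\alpha\rfloor$, and let $\bb$ be any shape. Let $\mu$ be a nonzero finite Borel measure on $V$ such that
\[
\mu(B(w,s))\le C_0s^\alpha\qquad\text{for all $w\in V$ and all $s\ge b_0$.}
\]
\begin{enumerate}
\item If $\alpha$ is not an integer, then $\|m^\bb\|_q\ll_\alpha C_0\phi^\alpha(\bb)$.
\item If $\alpha=k$, then $\|m^\bb\|_q\ll C_0\phi^\alpha(\bb)\bigl(\log(2b_k/b_0)\bigr)^K$, where $K$ depends only on $n$.
\item If $\alpha=1$, then \textup{(2)} holds for every $K>n$, with a constant depending on $K$.
\end{enumerate}
\end{thm}

The bounds do not involve $b_{k+1},\dots,b_n$, so by monotone convergence these entries may be infinite. To obtain Theorem~\ref{thm:three}, take $n=2$ and $\bb=(e^{-t}\delta,\delta,\infty)$. Then $\Prob(m^\bb>A\|m^\bb\|_q)\le A^{-1/6}$ by Markov's inequality, and Fubini's theorem gives $\mathcal E$ and $F_r$. For measures on the unit ball of $\R^3$ and $\delta\le1$, the shape $(e^{-t}\delta,\delta,2)$ covers the remaining range $2\le\alpha<3$.

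The same argument with $b_j=e^{(j-n/2)t}\delta$ gives the following.

\begin{cor}\label{cor:rep}
Let $0<\alpha<n+1$ and $k=\lfloor\alpha\rfloor$. Let $\mu$ be a Borel probability measure on $V$ with $\mu(B(w,s))\le C_0s^\alpha$ for all $w$ and all $s\ge\delta_0$. Let $t\ge0$, $\delta\ge e^{nt/2}\delta_0>0$, and $A\ge1$. Then for all $(r,w)$ outside a set of probability at most $A^{-q}$,
\[
\mu\bigl(\{w':\|a_tu_r(w'-w)\|\le\delta\}\bigr)\ll_\alpha AC_0\,e^{-\omega(\alpha)t/2}\delta^\alpha,
\]
with an additional factor $(1+t)^K$ if $\alpha$ is an integer. Here
\[
\omega(\alpha)=k(n+1-k)+(\alpha-k)(n-2k).
\]
\end{cor}

\begin{remark}
Lin and Ohm~\cite{LO} proved an estimate of this kind with a loss of $\delta^{-\vare}$ and with
\[
\varpi(\alpha)=\max\{n\alpha-k(k+1),\ k(2n-k+1)-n\alpha\}
\]
in place of $\omega(\alpha)$; see also~\cite[App.~C]{LMWY}. The difference
\[
\omega(\alpha)-\varpi(\alpha)=2\min\{(\alpha-k)(n-k),\ k(k+1-\alpha)\}
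\]
is positive for every non-integer $\alpha\in(1,n)$. Theorem~\ref{thm:main} also improves the estimate without expansion. For $\bb=(\delta,\dots,\delta,\infty,\dots,\infty)$ with more than $\alpha$ finite entries, it removes the factor $\delta^{-\vare}$ from the discretized theorem of~\cite{GGW} for the moment curve.
\end{remark}

We now turn to lower bounds.

\begin{thm}\label{thm:sharp}
Let $0<\alpha<n+1$, let $k=\lfloor\alpha\rfloor$, and let $\bb$ be a shape with $b_k\le1$. Put $\Xi=1$ if $\alpha$ is not an integer. Otherwise put
\[
\Xi=(L/\log L)^{k(n+1-k)},\qquad L=2+\log(b_k/b_{k-1}).
\]
There is a probability measure $\mu$ on $B(0,2)$, depending only on $\alpha$ and $b_0,\dots,b_k$, with $\mu(B(w,s))\ll_\alpha s^\alpha$ for all $w$ and all $s>0$, and with the following property. For every $r\in[0,1]$, every Borel set $F$ with $\mu(F)\ge1/2$ contains a point $w$ such that
\[
m^\bb_{\mu|_F}(r,w)\gg_\alpha\Xi\,\phi^\alpha(\bb).
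\]
\end{thm}

It is useful to compare $u_r$ with a Haar random rotation. Put
\[
\Phi_\bb(s)=\prod_j\min(1,b_j/s).
\]
A random rotation moves a vector $v$ into $P(\bb)$ with probability $\ll\Phi_\bb(\|v\|)$. Summing over dyadic shells gives the analogue of Theorem~\ref{thm:main} for rotations, with a single factor of $L$ at the integers. Thus the family $\{u_r\}$ obeys the same bound as the full rotation group for non-integer $\alpha$. When $n\ge2$, it does strictly worse at the integers.

If a small power loss is allowed, the comparison with rotations needs no hypothesis on $\mu$. Call $\bb$ \emph{unimodal} if, for every $x\ge1$, the set $\{j:b_j>xb_{j-1}\}$ is empty or consists of consecutive integers. All shapes in $\R^3$ are unimodal, and so are the shapes in Corollary~\ref{cor:rep}.

\begin{thm}\label{thm:general}
Let $\bb$ be unimodal, let $0<\tau\le\bar q$, and let $\mu$ be any nonzero finite Borel measure on $V$. Let $J(s)$ be the quantity $\|f\|_\tau$ for $f(r,w)=\mu(B(w,s))$. Then for every $\vare>0$,
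\[
\sup_{b_0\le s\le b_n}\Phi_\bb(s)J(s)\ \ll_\tau\ \|m^\bb\|_\tau\ \ll_{\tau,\vare}\ \sup_{b_0\le s\le b_n}(b_n/s)^\vare\,\Phi_\bb(s)J(s).
\]
\end{thm}

We prove Theorem~\ref{thm:general} first, from the decoupling theorem of Bourgain, Demeter, and Guth~\cite{BDG}. The scheme of a frequency decomposition followed by iterated decoupling is that of~\cite{GGW}, who treat shapes with two distinct entries, and the iteration goes back to~\cite{PS}. The additional observation here is that unimodality makes one application of decoupling at each scale sufficient. For well-spaced sets in $\R^3$, sharp estimates for the shape $(\delta^2,\delta,1)$ were obtained by Maldague and Ortiz~\cite{MO}.

To remove the $\vare$, we separate tangential from transversal pairs of points, as in Bourgain's work on circles~\cite{Bou}. We also sort points by density, in the spirit of~\cite{HNS}. The main step is Lemma~\ref{lem:tangent}, which turns Theorem~\ref{thm:general} into a power saving for tangential pairs. Part (3) of Theorem~\ref{thm:main} uses in addition a theorem of Zahl~\cite{Zahl}.

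We do not determine the best $K$ for $2\le k\le n$, or the largest admissible $q$. We also do not know whether Theorem~\ref{thm:general} holds for shapes which are not unimodal.

\subsection{Constants}\label{subsec:const}
We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ depends only on $n$ and on any subscripts. We write $X\asymp Y$ if $X\ll Y\ll X$. In the proofs, constants may also depend on $\alpha,\tau,p,\vare$. In an exponent, $\star$ stands for a positive number depending only on $n$. A dyadic number is an integer power of $2$, and dyadic cubes are half-open.

\section{Proof of Theorem~\ref{thm:general}}

We start with some elementary facts, valid for $0<\tau\le1$. Write $|\bb|=\prod_jb_j$ and $\bb\vee s=(\max(b_j,s))_j$, so that $\Phi_\bb(s)=|\bb|/|\bb\vee s|$. If $\bb$ is unimodal then so is $\bb\vee s$, because each set in the definition only loses an initial segment.

For fixed $r$, tile $V$ by the grid of translates $T$ of $u_{-r}\prod_j[0,b_j)$. If $w\in T$, then $m_\nu^\bb(r,w)$ is at least $\nu(T)$ and at most the total mass of $T$ and its neighbours. Hence
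\begin{equation}\label{eq:tiles}
\int m_\nu^\bb(r,w)^\tau\dd\nu(w)\asymp\sum_T\nu(T)^{1+\tau}.
\end{equation}
H\"older's inequality for sums over tiles gives
\begin{equation}\label{eq:cover}
\|m^\bb\|_\tau\ll\frac{|\bb|}{|\bb'|}\,\|m^{\bb'}\|_\tau\qquad\text{if $b_j'\le b_j$ for all $j$,}
\end{equation}
and also
\begin{equation}\label{eq:bilinear}
\iint(m_\nu^\bb)^\tau\dd\mu\dd r\ll
\Bigl(\iint(m_\nu^\bb)^\tau\dd\nu\dd r\Bigr)^{\frac\tau{1+\tau}}
\Bigl(\iint(m_\mu^\bb)^\tau\dd\mu\dd r\Bigr)^{\frac1{1+\tau}}.
\end{equation}

We will prove the following more precise form of the upper bound. It matters later that the first term has no loss.

\begin{propos}\label{prop:highlow}
In the setting of Theorem~\ref{thm:general}, for $b_0\le\rho\le b_n$ we have
\[
\|m^\bb\|_\tau\ll\Phi_\bb(\rho)\|m^{\bb\vee\rho}\|_\tau+\sup_{b_0\le s\le\rho}(b_n/s)^\vare\Phi_\bb(s)J(s).
\]
\end{propos}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
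The maps $u_{\pm r}$ are uniformly bounded, so \eqref{eq:cover} gives $J(s)\asymp\|m^{(s,\dots,s)}\|_\tau$. The upper bound is therefore the case $\rho=b_n$ of Proposition~\ref{prop:highlow}. For the lower bound, \eqref{eq:cover} gives $J(s)\ll\|m^{\bb\vee s}\|_\tau\ll\Phi_\bb(s)^{-1}\|m^\bb\|_\tau$.
\end{proof}

The proposition rests on the next lemma.

\begin{lemma}\label{lem:dec}
Let $\bb$ be unimodal with $b_0=1$. Put $\lambda_j=1/b_j$ and
\[
\Omega=\{\xi\in\R^{n+1}:\|\xi\|\ge1/4,\ |\xi_j|\le\lambda_j\text{ for all }j\}.
\]
Let $(f_r)_{r\in[0,1]}$ be a continuous family of Schwartz functions with $\supp\widehat{f_r}\subset u_r^{\mathsf T}\Omega$. Then for $n(n+1)\le p<\infty$ and $\vare>0$,
\[
\Bigl\|\int_0^1f_r\dd r\Bigr\|_{L^p}^p\ll\lambda_n^{-\vare}\,\lambda_0\cdots\lambda_n\int_0^1\|f_r\|_{L^p}^p\dd r.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:highlow}]
We may assume $\mu(V)=1$. Let $p=1+1/\tau\ge n(n+1)$ be the exponent dual to $1+\tau$. For a function $\psi$ on $V$, let $[\psi]$ be the norm of $(r,v)\mapsto\mu*(\psi\circ u_r)(v)$ in $L^{1+\tau}([0,1]\times V)$. By \eqref{eq:tiles} and the triangle inequality,
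\begin{equation}\label{eq:kernel}
|\psi(v)|\ll|\bb|^{-1}\prod_j(1+|v_j|/b_j)^{-2}\quad\Longrightarrow\quad[\psi]^p\ll|\bb|^{-1}\|m^\bb\|_\tau.
\end{equation}
Conversely, $[\psi]^p\gg|\bb|^{-1}\|m^\bb\|_\tau$ whenever $\psi\ge|\bb|^{-1}1_{P(\bb)}$.

Fix a Schwartz function $\varphi\ge1_{[-1,1]}$ on $\R$ with $\supp\widehat\varphi\subset[-1,1]$, and put $\psi(v)=\prod_jb_j^{-1}\varphi(v_j/b_j)$. Let $\chi$ be smooth, equal to $1$ on $B(0,1)$, and supported in $B(0,2)$. Write $\psi=\psi_{\rm low}+\sum_s\psi_s$, where $s=\rho,\rho/2,\rho/4,\dots$ and
\[
\widehat{\psi_{\rm low}}(\xi)=\widehat\psi(\xi)\chi(\rho\xi),\qquad
\widehat{\psi_s}(\xi)=\widehat\psi(\xi)\bigl(\chi(s\xi/2)-\chi(s\xi)\bigr).
\]
Note that $\psi_s=0$ for $s<b_0$. The function $\widehat{\psi_{\rm low}}$ is a smooth bump adapted to the box dual to $P(\bb\vee\rho)$. Thus \eqref{eq:kernel} gives
\begin{equation}\label{eq:low}
[\psi_{\rm low}]^p\ll|\bb\vee\rho|^{-1}\|m^{\bb\vee\rho}\|_\tau.
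\end{equation}

Next, $\|\psi_s\|_{L^1}\ll1$, and $\frac s4\supp\widehat{\psi_s}$ lies in the set $\Omega$ associated with the shape $s^{-1}(\bb\vee s)$. Apply Lemma~\ref{lem:dec}, after a dilation, to the adjoint of the operator $g\mapsto(g*(\psi_s\circ u_r))_r$. This gives
\[
\int_0^1\|g*(\psi_s\circ u_r)\|_{L^{1+\tau}}^{1+\tau}\dd r\ll\Bigl((b_n/s)^{\vare/2}\frac{s^{n+1}}{|\bb\vee s|}\Bigr)^\tau\|g\|_{L^{1+\tau}}^{1+\tau}.
\]
Take $\widehat g(\xi)=\widehat\mu(\xi)\chi(s\xi/C)$, with $C$ so large that $g*(\psi_s\circ u_r)=\mu*(\psi_s\circ u_r)$ for all $r\in[0,1]$. As in \eqref{eq:kernel}, we have $\|g\|_{L^{1+\tau}}^p\ll s^{-n-1}J(s)$. Hence
\begin{equation}\label{eq:high}
[\psi_s]^p\ll(b_n/s)^{\vare/2}|\bb\vee s|^{-1}J(s).
\end{equation}
Finally, $[\psi]\le[\psi_{\rm low}]+\sum_s[\psi_s]$ and $\sum_s(b_n/s)^{-\vare/2p}\ll1$. The proposition follows from \eqref{eq:low} and \eqref{eq:high} after multiplying by $|\bb|$.
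\end{proof}

Before proving Lemma~\ref{lem:dec} we recall the decoupling theorem of~\cite{BDG}, in the form of~\cite[Thm.~1.2 and Lemma~3.6]{GLYZ}. Let $\Gamma(x)=(x,\dots,x^d)$ and let $R\ge2$ be dyadic. For each dyadic interval $I\subset[0,1]$ of length $1/R$ and center $x_I$, let $F_I$ be a function on $\R^d$ with Fourier support in
\[
U_I=\Bigl\{\Gamma(x_I)+\sum_{i=1}^dy_i\Gamma^{(i)}(x_I):|y_i|\le CR^{-i}\Bigr\}.
\]
Then $\|\sum_IF_I\|_{L^p}\ll_{C,\vare}R^\vare(\sum_I\|F_I\|_{L^p}^2)^{1/2}$ for $p=d(d+1)$. Apply H\"older's inequality to the sum, and interpolate with the trivial $L^\infty$ bound, using smooth Fourier cutoffs to the sets $U_I$. This gives, for all $p\ge d(d+1)$,
\begin{equation}\label{eq:BDG}
\Bigl\|\frac1R\sum_IF_I\Bigr\|_{L^p}^p\ll_{C,p,\vare}R^{\vare-d(d+1)/2}\,\frac1R\sum_I\|F_I\|_{L^p}^p.
\end{equation}
By Fubini's theorem, \eqref{eq:BDG} also holds on $\R^{n+1}$, provided that one surjective linear map $\R^{n+1}\to\R^d$ sends each $\supp\widehat{F_I}$ into $U_I$.

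\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Let $R$ be a large dyadic number, to be chosen in terms of $n,p,\vare$.

\emph{Localization.} Take a smooth partition of unity on $[-1,1]$ with $O_R(\log(2/\lambda_n))$ members, whose Fourier transforms have $L^1$ norm $O_R(1)$. We require that one member is supported in $[-\lambda_n,\lambda_n]$, and that each of the others is supported in an interval $\{x:|x-x^*|\le R^{-n}|x^*|\}$. Form the product partition on $[-1,1]^{n+1}$, and use its image under $u_r^{\mathsf T}$ to split $\widehat{f_r}$. A power of $\log(2/\lambda_n)$ is an acceptable loss. We may therefore replace $\Omega$ by its intersection $\Omega'\neq\emptyset$ with the support of one member.

Put $\kappa_i=\max(\lambda_n,\max_{\xi\in\Omega'}|\xi_i|)$. Then $\kappa_i\le\lambda_i$ and $\max_i\kappa_i\ge1/4$. Moreover,
\begin{equation}\label{eq:localized}
\text{if $\kappa_i>\lambda_n$, then $\xi_i=\pm\kappa_i(1+O(R^{-n}))$ on $\Omega'$, with a fixed sign.}
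\end{equation}

\emph{Active indices.} Let $N\ge0$ be the least integer with $R^{-N}\le\lambda_n$, and consider the scales $\sigma=1,R^{-1},\dots,R^{-N}$. For $0\le l\le n$, let $j_l(\sigma)$ be the least $i\le l$ which maximizes $\kappa_i\sigma^{-i}$. Put
\[
d_l(\sigma)=l-j_l(\sigma),\qquad B_l(\sigma)=\max_{i\le l}\kappa_i\sigma^{l-i}.
\]
Call $l$ \emph{active} at $\sigma$ if $B_l(\sigma)>\lambda_l$. In that case $d_l(\sigma)\ge1$. Let $D(\sigma)$ be the sum of $d_l(\sigma)$ over the active indices.

No index is active at $R^{-N}$, and $B_l(\sigma/R)\ge R^{-d_l(\sigma)}B_l(\sigma)$. Following $B_l$ down to the first scale at which $l$ is inactive, we find
\[
\prod_{\sigma:\ l\text{ active}}R^{-d_l(\sigma)}\le\min\bigl(1,\lambda_l/B_l(1)\bigr)\le4\lambda_l.
\]
For the last inequality, choose $i$ with $\kappa_i\ge1/4$. If $l\ge i$ then $B_l(1)\ge1/4$, and if $l<i$ then $\lambda_l\ge1/4$. Consequently
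\begin{equation}\label{eq:totalgain}
\prod_\sigma R^{-D(\sigma)}\ll\lambda_0\cdots\lambda_n.
\end{equation}

We claim that all indices $l$ active at $\sigma$ have the same value of $j_l(\sigma)$. Suppose that $l<l'$ are active and that $j=j_l(\sigma)$ differs from $j'=j_{l'}(\sigma)$. Then $j<l<j'<l'$. The numbers $z_i=\lambda_i\sigma^{-i}$ satisfy
\[
z_j\ge\kappa_j\sigma^{-j}>z_l,\qquad z_{j'}\ge\kappa_{j'}\sigma^{-j'}>\max(z_l,z_{l'}).
\]
So the sequence $(z_i)$ falls, then rises, then falls again. But $z_i<z_{i-1}$ exactly when $b_i>\sigma^{-1}b_{i-1}$, so this contradicts unimodality.

The claim shows that, if $l$ is the largest active index and $d=d_l(\sigma)$, then
\begin{equation}\label{eq:oneblock}
D(\sigma)\le d(d+1)/2.
\end{equation}

\emph{Decoupling.} For an interval $I$ let $F_I=|I|^{-1}\int_If_r\dd r$. Let $E(\sigma)$ be the average of $\|F_I\|_{L^p}^p$ over the dyadic intervals $I\subset[0,1]$ of length $\sigma$. By convexity, $E(\sigma)\le E(\sigma/R)\le\int_0^1\|f_r\|_{L^p}^p\dd r$.

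Call $\sigma$ \emph{regular} if any two of the numbers $\kappa_i\sigma^{-i}$ differ by a factor of at least $R^n$. All but $O(1)$ scales are regular. We show that for regular $\sigma$,
\begin{equation}\label{eq:step}
E(\sigma)\le C_\vare R^{\vare-D(\sigma)}E(\sigma/R),
\end{equation}
where $C_\vare\ge1$ does not depend on $R$.

We may assume that there is an active index. Let $l$ be the largest one, $j=j_l(\sigma)$, and $d=l-j$. Since $\kappa_j\ge B_l(\sigma)>\lambda_n$, we may use \eqref{eq:localized} for $\xi_j$. By regularity, $\kappa_i\sigma^{-i}\le R^{-n}\kappa_j\sigma^{-j}$ for all $i\le l$ other than $j$. Thus for $\xi\in\Omega'$, $x\in[0,1]$, and $1\le e\le d$,
\[
(u_{\sigma x}^{\mathsf T}\xi)_{j+e}=\sum_{i\le j+e}\frac{(\sigma x)^{j+e-i}}{(j+e-i)!}\,\xi_i=\pm\frac{\kappa_j\sigma^e}{e!}\bigl(x^e+O(R^{-n})\bigr).
\]
Consider the $R$ children $I'$ of an interval $[r_0,r_0+\sigma]$. Apply $u_{-r_0}^{\mathsf T}$, project to the coordinates $j+1,\dots,l$, and rescale these coordinates. The Fourier supports of the functions $F_{I'}$ are then mapped into the $O(R^{-n})$-neighbourhoods of the $R$ consecutive arcs of $\Gamma$. So \eqref{eq:BDG} applies, and with \eqref{eq:oneblock} it gives \eqref{eq:step}.

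Choose $R$ with $C_\vare\le R^\vare$, and multiply the inequalities \eqref{eq:step}. Each irregular scale costs a factor $O_R(1)$. By \eqref{eq:totalgain},
\[
E(1)\ll_RR^{2\vare N}\lambda_0\cdots\lambda_n\,E(R^{-N}).
\]
Since $R^N\le R/\lambda_n$ and $\vare$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first record the form in which Theorem~\ref{thm:general} will be used. For a unimodal shape $\bb$ and a small $\vare>0$, put
\[
M_\bb(\nu)=\sup_{w\in V}\ \sup_{b_0\le s\le b_n}(b_n/s)^\vare\,\Phi_\bb(s)\,\nu(B(w,s)).
\]
Let $\nu\le\mu$. Since $\bar q/(1+\bar q)=q$, Theorem~\ref{thm:general} and \eqref{eq:bilinear} give
\begin{align}
\iint(m_\nu^\bb)^{\bar q}\dd\nu\dd r&\ll M_\bb(\nu)^{\bar q}\mu(V),\label{eq:use1}\\
\|m_\nu^\bb\|_q\le\|m_\nu^\bb\|_{\bar q}&\ll M_\bb(\nu)^qM_\bb(\mu)^{1-q}.\label{eq:use2}
\end{align}
We will also use that $\|\cdot\|_\tau^\tau$ is subadditive for $\tau\le1$, and H\"older's inequality in the form
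\begin{equation}\label{eq:holder}
\|fg\|_q\le\|f\|_1\|g\|_{\bar q}.
\end{equation}

For $x\le y\le z$ and $0\le k\le n$, let
\[
[x,y,z]_k=(x,\dots,x,y,z,\dots,z),
\]
where $x$ occurs $k$ times. These shapes are unimodal. In this section we call $\mu$ \emph{$\alpha$-Frostman} if $\mu(B(w,s))\le s^\alpha$ for all $w$ and all $s\ge1$. If $\mu$ has this property and $D\ge1$, then so does $E\mapsto D^{-\alpha}\mu(DE)$. We refer to this as rescaling.

Fix the constants
\[
c=\frac1{4n},\qquad\gamma=\frac c{n+1},\qquad\eta=\frac\gamma{3n},\qquad\eta_1=\frac\eta{2n^2}.
\]
For $1\le l\le n$ and $\Delta,\Lambda\ge1$, define
\begin{align*}
\cS_l(\Lambda)&=\{v:|v_j|\le1\text{ for }j<l,\ \ \Lambda^{1/2}\le\|v\|\le\Lambda\},\\
\cR_l(\Delta)&=\{v:|v_j|\le1\text{ for }j<l,\ \ |v_{l-1+i}|\le\Delta^i\text{ for }1\le i\le n+1-l\},\\
\cN_l(\Delta)&=\{v\in\cR_l(\Delta):|v_{l-1+i}|\ge\Delta^{i-\eta}\text{ for some }i\ge2\}.
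\end{align*}
The set $\cS_l(\Lambda)$ describes distant pairs of points whose first $l$ coordinates are close. The set $\cN_l(\Delta)$ describes tangential pairs. Their first $l$ coordinates stay close for a time $1/\Delta$, and their separation is not governed by the linear term in $r$ alone.

\begin{lemma}\label{lem:tangent}
If $\mu$ is $l$-Frostman, then $\|m^{\cN_l(\Delta)}\|_q\ll\Delta^{-\star}$.
\end{lemma}

\begin{lemma}\label{lem:far}
If $\mu$ is $l$-Frostman and $H=\Lambda^{\eta_1}$, then
\[
\|m^{\cS_l(\Lambda)}\|_q\ll H^{-1}\|m^{[1,H,\Lambda]_{l-1}}\|_q+\Lambda^{-\star}.
\]
\end{lemma}

We postpone the proofs of these lemmas and show how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may enlarge $b_{k+1},\dots,b_{n-1}$ to $b_n$. By \eqref{eq:cover} we may also reduce $b_1,\dots,b_{k-1}$ to $b_0$, because $\phi^\alpha$ changes by the same factor as $|\bb|$. So it suffices to treat $\bb=[b_0,b_k,b_n]_k$. The statement is invariant under dilating $V$ and under multiplying $\mu$ by a constant. We may thus assume that $C_0=1$ and that one chosen entry of $\bb$ equals $1$.

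Suppose that $k<n$ and that $\mu$ is $\alpha$-Frostman, hence $(k+1)$-Frostman. For the shape $[1,H,\Lambda]_k$ we have $\Phi(s)s^\alpha\le H^{\alpha-k}$. Apply Lemma~\ref{lem:far} with $l=k+1$, and then \eqref{eq:use2}. This gives
\[
\|m^{\cS_{k+1}(\Lambda)}\|_q\ll\Lambda^\vare H^{\alpha-k-1}+\Lambda^{-\star}.
\]
Taking $\vare$ small and rescaling, we find $\beta=\beta(n,\alpha)>0$ such that
\begin{equation}\label{eq:gain}
\|m^{D\cS_{k+1}(\Lambda)}\|_q\ll D^\alpha\Lambda^{-\beta}\qquad\text{for all }D,\Lambda\ge1.
\end{equation}

\emph{Part (1).} Normalize $b_k=1$, write $\delta=b_0$, and let $\vartheta$ be the distance from $\alpha$ to $\Z$. Put $\bb_\Lambda=[\delta,1,\Lambda]_k$. We must show that $\|m^{\bb_\Lambda}\|_q\ll\delta^k$ uniformly in $\Lambda$. For $\delta\le s\le\Lambda$ we have
\begin{equation}\label{eq:peak}
\Phi_{\bb_\Lambda}(s)s^\alpha=\delta^ks^{\alpha-k}\min(1,1/s)\le\delta^k\max(s,1/s)^{-\vartheta}.
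\end{equation}
So if $\vare\le\vartheta/2$, then
\begin{equation}\label{eq:lossy}
\|m^{\bb_\Lambda}\|_{\bar q}\ll M_{\bb_\Lambda}(\mu)\le\Lambda^\vare\delta^k.
\end{equation}
This settles the case of bounded $\Lambda$. It also settles the case $k=n$, where we can take $\Lambda=1$.

Let $k<n$, let $\Lambda$ be large, and put $\mathcal A=P(\bb_\Lambda)\setminus P(\bb_{\Lambda/2})$. It suffices to bound $\delta^{-k}\|m^{\mathcal A}\|_q$ by a negative power of $\Lambda$, since we can then sum over dyadic $\Lambda$.

Let $\nu$ be the restriction of $\mu$ to the union of the dyadic unit cubes of mass at most $\Lambda^{-\beta/2}$. For $s\ge\delta$,
\[
\frac{\nu(B(w,s))}{s^\alpha}\ll\min\bigl(1,\Lambda^{-\beta/2}\max(s,1/s)^{n+1}\bigr)\le\Lambda^{-\beta_1}\max(s,1/s)^{\vartheta/2},
\]
where $\beta_1=\beta\vartheta/(4n+4)$. By \eqref{eq:peak}, $M_{\bb_\Lambda}(\nu)\ll\Lambda^{\vare-\beta_1}\delta^k$. Hence \eqref{eq:use2} gives
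\[
\|m_\nu^{\mathcal A}\|_q\ll\Lambda^{\vare-q\beta_1}\delta^k.
\]

Now suppose that $m_{\mu-\nu}^{\mathcal A}(r,w)>0$. Then $w+u_{-r}\mathcal A$ meets a unit cube of mass greater than $\Lambda^{-\beta/2}$. This whole cube lies in $w+u_{-r}(C\cS_{k+1}(\Lambda))$, where $C$ depends only on $n$. By \eqref{eq:gain} and Markov's inequality, this happens with probability $\ll\Lambda^{-q\beta/2}$. Then \eqref{eq:holder} and \eqref{eq:lossy} give
\[
\|m_{\mu-\nu}^{\mathcal A}\|_q\ll\Lambda^{\vare-q\beta/2}\delta^k.
\]
Taking $\vare$ small proves (1).

\emph{Part (2).} Normalize $b_0=1$ and write $D=b_k$. Let $Z(\Lambda)$ be the supremum of $\|m^{[1,1,\Lambda]_{k-1}}\|_q$ over all $k$-Frostman measures. This function is nondecreasing, and $Z(\Lambda)\le\Lambda^k$.

If $k=n$, then $\|m^\bb\|_q\le Z(D)$. If $k<n$, put $\Lambda_0=4D^{k/\beta}$. Every $v\in P(\bb)$ with $\|v\|>D\Lambda_0$ lies in $D\cS_{k+1}(\Lambda)$ for some dyadic $\Lambda\ge\Lambda_0$. Summing \eqref{eq:gain}, we get $\|m^\bb\|_q\ll Z(D\Lambda_0)+1$. In both cases it suffices to prove
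\begin{equation}\label{eq:polylog}
Z(\Lambda)\ll(\log2\Lambda)^K.
\end{equation}

Let $H=\Lambda^{\eta_1}$ and $\rho=H^{1/2}$. Proposition~\ref{prop:highlow}, with $\tau=q$ and $\vare=\eta_1/2$, gives
\[
\|m^{[1,H,\Lambda]_{k-1}}\|_q\ll\rho^{1-k}\|m^{[\rho,H,\Lambda]_{k-1}}\|_q+H.
\]
(For $k=1$ this is trivial, as the two shapes coincide.) By \eqref{eq:cover} and rescaling,
\[
\|m^{[\rho,H,\Lambda]_{k-1}}\|_q\ll\frac H\rho\,\|m^{[\rho,\rho,\Lambda]_{k-1}}\|_q\le H\rho^{k-1}Z(\Lambda/\rho).
\]
So Lemma~\ref{lem:far} gives $\|m^{\cS_k(\Lambda)}\|_q\ll Z(\Lambda/\rho)+1$. The vectors of norm at most $\Lambda^{1/2}$ contribute at most $Z(\Lambda^{1/2})$. Therefore
\[
Z(\Lambda)\le C\bigl(Z(\Lambda^{1-\eta_1/2})+1\bigr),
\]
where $C$ depends only on $n$. After $O(\log\log3\Lambda)$ iterations the argument of $Z$ is bounded. This proves \eqref{eq:polylog}.

\emph{Part (3).} Let $k=1$ and $q\le\tau<1/n$. We prove \eqref{eq:polylog} with $K=1/\tau$. We use~\cite[Thm.~1.11]{Zahl} for polynomials of degree at most $n$. After a dilation, it says the following. If $F$ is a $1$-separated subset of a cube of side $\Lambda$, and $\#(F\cap B(w,s))\le Cs$ for all $w$ and all $s\ge1$, then
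\begin{equation}\label{eq:zahl}
\int_0^1\!\!\int_\R\bigl(\#\{z\in F:|(u_rz)_0-y|\le C\}\bigr)^{1+1/n}\dd y\dd r\ll_{C,\vare}\Lambda^\vare\,\#F.
\end{equation}

To pass to a $1$-Frostman measure $\mu$, take $\Lambda$ dyadic and fix a dyadic cube $Q_0$ of side $\Lambda$. Assign to its unit subcubes $Q$ consecutive half-open intervals of lengths $\mu(Q)\le1$. Order them so that every dyadic subcube of $Q_0$ corresponds to an interval. For $x$ uniform in $[0,1)$, let $F_x$ consist of the centers of those $Q$ whose interval meets $x+\Z$.

Each $Q$ is selected with probability $\mu(Q)$, and a dyadic cube $Q'$ contains at most $\mu(Q')+1$ points of $F_x$. So \eqref{eq:zahl} applies to $F_x$. Averaging over $x$ and using Jensen's inequality, we get
\[
\int_0^1\!\!\int_\R\mu\bigl(\{w\in Q_0:|(u_rw)_0-y|\le1\}\bigr)^{1+1/n}\dd y\dd r\ll\Lambda^\vare\mu(Q_0).
\]
Summing over $Q_0$ and using \eqref{eq:tiles} gives $\|m^{(1,\Lambda,\dots,\Lambda)}\|_{1/n}\ll\Lambda^{n\vare}$. With $\Lambda\asymp\Delta^n$, this bounds $\|m^{\cN_1(\Delta)}\|_{1/n}$ by an arbitrarily small power of $\Delta$. Interpolate with Lemma~\ref{lem:tangent} by H\"older's inequality, and rescale. We obtain $\beta_2=\beta_2(n,\tau)>0$ such that
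\begin{equation}\label{eq:tangenttau}
\|m^{s\cN_1(\Delta)}\|_\tau\ll s\Delta^{-\beta_2}\qquad\text{for all }s,\Delta\ge1.
\end{equation}

Now let $|v_0|\le1$ and $\|v\|\le\Lambda$. Let $\Delta\ge1$ be the least dyadic number such that
\[
|v_i|\Delta^{-i}\le\max(1,|v_1|/\Delta)\qquad\text{for all }i\ge2.
\]
Let $s\in[1,2\Lambda]$ be the dyadic number with $s/2<\max(1,|v_1|/\Delta)\le s$. Denote by $\mathcal U(s,\Delta)$ the set of $v$ with these two parameters. It lies in $s\cR_1(\Delta)$. If $\Delta>1$, then minimality gives $|v_i|\Delta^{-i}>2^{-n-1}s$ for some $i\ge2$.

Let $\sigma$ be a small dyadic constant, and let $|h|\le\sigma/\Delta$. Then $\Delta^{-i}(u_hv-v)_i=O(\sigma s)$ for all $i$. Hence $u_hv\in2s\cR_1(\Delta)$, and $u_hv\in2s\cN_1(\Delta)$ if $\Delta$ is large. If $s>1$, we also have $|(u_hv)_1|\ge s\Delta/4$. So the condition $|(u_hv)_0|\le1$ holds for a proportion $O(1/s)$ of these $h$; this is trivial when $s=1$.

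It follows that for large $\Delta$, for every dyadic interval $I$ of length $\sigma/\Delta$, and for every $r\in I$,
\[
\frac1{|I|}\int_Im^{\mathcal U(s,\Delta)}(r',w)\dd r'\ll s^{-1}m^{2s\cN_1(\Delta)}(r,w).
\]
For bounded $\Delta$, the left side is $\ll s^{-1}m^{2s\cR_1(\Delta)}(r,w)\ll1$. By the concavity of $x^\tau$ and \eqref{eq:tangenttau}, in both cases $\|m^{\mathcal U(s,\Delta)}\|_\tau\ll\Delta^{-\beta_2}$. Summing over $s$ and $\Delta$ gives
\[
\|m^{(1,\Lambda,\dots,\Lambda)}\|_\tau^\tau\ll\log2\Lambda.
\]
Since $\|\cdot\|_q\le\|\cdot\|_\tau$, this proves (3).
\end{proof}

It remains to prove the two lemmas. We begin by reducing the second to the first.

\begin{proof}[Proof of Lemma~\ref{lem:far}]
We may assume that $\Lambda$ is large. For $v\in\cS_l(\Lambda)$, let $\Delta=\Delta(v)\ge1$ be the least dyadic number with $v\in\cR_l(\Delta)$. Then $\Lambda^{1/2n}\le\Delta\le2\Lambda$, and so $H^n\le\Delta^\eta$. By Lemma~\ref{lem:tangent}, the sets $\cN_l(\Delta)$ with $\Delta$ in this range together contribute $O(\Lambda^{-\star})$. It remains to treat the sets
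\[
\cT(\Delta)=\{v\in\cS_l(\Lambda)\setminus\cN_l(\Delta):\Delta(v)=\Delta\}.
\]

Let $v\in\cT(\Delta)$. For $i\ge2$ we have $|v_{l-1+i}|<\Delta^{i-\eta}\le(\Delta/2)^i$. So the minimality of $\Delta$ forces $\Delta/2<|v_l|\le\Delta$. For $|h|\le H/\Delta$,
\[
|(u_hv)_l-v_l|\ll\Delta^{1-\eta}H^{n-1}\le\Delta/H.
\]
Integrating in $h$ gives $|(u_hv)_{l-1}|\ll H$, and then $|(u_hv)_j|\ll1+H^2/\Delta\ll1$ for $j\le l-2$. Thus $u_hv$ lies in
\[
\cT'(\Delta)=\{v'\in CP([1,H,\Lambda]_{l-1}):\Delta/4\le|v_l'|\le2\Delta\}.
\]
Moreover, the set of such $h$ with $|(u_hv)_{l-1}|\le1$ has measure $O(1/\Delta)$.

Fix $w$ and put $f_\Delta(r)=m^{\cT(\Delta)}(r,w)$. Let $g_\Delta$ be the conditional expectation of $f_\Delta$ with respect to the dyadic intervals whose length lies in $(H/2\Delta,H/\Delta]$. By Fubini's theorem and the preceding paragraph, $g_\Delta(r)\ll H^{-1}m^{\cT'(\Delta)}(r,w)$. The sets $\cT'(\Delta)$ have bounded overlap, so
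\begin{equation}\label{eq:averaged}
g:=\sum_\Delta g_\Delta\ll H^{-1}m^{C[1,H,\Lambda]_{l-1}}(\cdot,w).
\end{equation}

Let $f=\sum_\Delta f_\Delta$. We claim that $\int_0^1f^q\le2\int_0^1g^q$. This is a classical martingale inequality~\cite{Bur}, and we include its short proof. For $y>0$ let $E_\Delta=\{r:\sum_{\Delta'\le\Delta}g_{\Delta'}(r)\le y\}$. This set is a union of intervals of the partition defining $g_\Delta$. Hence
\begin{align*}
\int_0^1\min(f,y)&\le\sum_\Delta\int_{E_\Delta}f_\Delta+y\,|\{g>y\}|\\
&=\sum_\Delta\int_{E_\Delta}g_\Delta+y\,|\{g>y\}|\le2\int_0^1\min(g,y).
\end{align*}
The claim follows from the identity $x^q=q(1-q)\int_0^\infty\min(x,y)y^{q-2}\dd y$. Integrating the claim in $w$, and using \eqref{eq:averaged} and \eqref{eq:cover}, we obtain the lemma.
\end{proof}

The idea of the last proof is as follows. A small cube can be tangential to $w$ only for a short time. So if $w$ has tangential partners for many values of $r$, then a slightly thickened box through $w$ contains many distinct cubes. When these cubes are chosen at the scale where $\mu$ is densest, Theorem~\ref{thm:general} shows that this is rare.

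\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Write $\cN=\cN_l(\Delta)$. This set is empty if $l=n$, so let $1\le l\le n-1$. We may assume that $\Delta$ is large. Put $\bb=[1,\Delta,\Delta^n]_l$. Then $\cN\subset P(\bb)$, and
\[
\Phi_\bb(s)=s^{-l}\min(1,\Delta/s)\qquad\text{for }1\le s\le\Delta^n.
\]
In particular $M_\bb(\mu)\le\Delta^{n\vare}$. By \eqref{eq:use2} and \eqref{eq:cover},
\begin{equation}\label{eq:crude}
\|m^{2\bb}\|_{\bar q}\ll\Delta^{n\vare}.
\end{equation}

Let $S$ be the least dyadic number which is at least $\Delta^\gamma$, and let $S'$ be the largest dyadic number which is at most $\Delta^{1+c}$. Let $Q_s(w)$ be the dyadic cube of side $s$ containing $w$, and put
\[
\theta(w)=\max\{s^{-l}\mu(Q_s(w)):s\text{ dyadic},\ S\le s\le S'\}\le1.
\]

\emph{Points of low density.} Let $\nu_0$ be the restriction of $\mu$ to $\{w:\theta(w)\le S^{-n}\}$. For $1\le s\le S'$,
\[
\nu_0(B(w,s))\ll S^{-n}\max(s,S)^l\le S^{-1}s^l.
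\]
For $S'<s\le\Delta^n$ we have $\Phi_\bb(s)s^l\ll\Delta^{-c}$. Thus $M_\bb(\nu_0)\ll\Delta^{n\vare-\gamma}$, and \eqref{eq:use2} gives
\begin{equation}\label{eq:light}
\|m_{\nu_0}^\cN\|_q\ll\Delta^{n\vare-q\gamma}.
\end{equation}

\emph{The remaining points.} Let $s\in[S,S']$ and $\theta\in[S^{-n},1]$ be dyadic. Let $\cQ(s,\theta)$ consist of the dyadic cubes $Q$ of side $s$ such that $\mu(Q)>\theta s^l$, and such that $\mu(Q')\le2\theta(s')^l$ for every dyadic cube $Q'\supset Q$ of side $s'\le S'$. By considering the scale at which $\theta(w)$ is attained, we see that these $O(\log^2\Delta)$ families cover all $w$ with $\theta(w)>S^{-n}$.

Fix one family $\cQ=\cQ(s,\theta)$, and let $\nu$ be the restriction of $\mu$ to $\bigcup\cQ$. In view of \eqref{eq:light}, it suffices to show that $\|m_\nu^\cN\|_q\ll\Delta^{-\star}$. Put
\[
(H,G)=\begin{cases}(\Delta^{\gamma/n},1)&\text{if }s\le\Delta,\\ (\Delta^{1/n},S^n)&\text{if }s>\Delta,\end{cases}
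\qquad\bb'=[s,\Delta H^n,\Delta^n]_l.
\]
In both cases $H^n\le s\le\Delta H^n\le\Delta^n$. The formula for $u_h$ shows that $u_h\cN\subset O(1)P(\bb')$ for $|h|\le H/\Delta$. Every entry of $\bb'$ is at least $s$. So there is $C=C(n)$ with the following property, for $r,r_0\in[0,1]$ with $|r-r_0|\le H/\Delta$:
\begin{equation}\label{eq:contain}
\begin{gathered}
\text{if $w^*\in w+u_{-r_0}\cN$ and $Q\in\cQ$ meets $w+u_{-r}\cN$,}\\
\text{then $u_{r_0}(Q-w^*)\subset P(C\bb')$.}
\end{gathered}
\end{equation}

We claim that
\begin{equation}\label{eq:KT}
\Phi_{\bb'}(s')\,\nu(B(w,s'))\ll G\theta s^l\qquad\text{for all $w$ and all }s'\ge s.
\end{equation}
For $s'\le S'$ this holds because $\nu(B(w,s'))\ll\theta(s')^l$. For $s'>S'$, the left side is at most $s^l\min(1,\Delta H^n/S')$. If $s\le\Delta$, then $\Delta H^n/S'\ll\Delta^{\gamma-c}\asymp S^{-n}\le\theta$. If $s>\Delta$, then $G\theta\ge1$. This proves \eqref{eq:KT}.

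Call a pair $(r,w')$ \emph{crowded} if $w'\in\bigcup\cQ$ and
\[
m_\nu^{C\bb'}(r,w')>\Delta^\eta G\theta s^l.
\]
By \eqref{eq:KT}, \eqref{eq:use1}, and Markov's inequality,
\begin{equation}\label{eq:crowded}
\Prob(\text{crowded})\ll\Delta^{\bar q(n\vare-\eta)}.
\end{equation}
Write $m_\nu^\cN(r,w)=X(r,w)+Y(r,w)$, where $X$ is the contribution of those $w'$ for which $(r,w')$ is crowded.

\emph{The estimate for $X$.} If $u_r(w'-w)\in P(\bb)$, then $m^{2\bb}(r,w)\ge m^\bb(r,w')$. For fixed $r$ and $w'$, the set of such $w$ has $\mu$-measure $m^\bb(r,w')$. So Fubini's theorem gives $\|X/m^{2\bb}\|_1\le\Prob(\text{crowded})$. By \eqref{eq:holder}, \eqref{eq:crude}, and \eqref{eq:crowded},
\begin{equation}\label{eq:X}
\|X\|_q\ll\Delta^{2n\vare-\bar q\eta}.
\end{equation}

\emph{The estimate for $Y$.} Fix $w$. We first show that for each $Q\in\cQ$,
\begin{equation}\label{eq:time}
\bigl|\{r\in[0,1]:Q\text{ meets }w+u_{-r}\cN\}\bigr|\ll\Delta^{\eta-1}(1+s/\Delta).
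\end{equation}
Let $z$ be the center of $Q$, and let $p_i(r)=(u_r(z-w))_{l-2+i}$. If $r$ belongs to the set in \eqref{eq:time}, then for some $i\ge2$,
\[
|p_i(r)|\ll\Delta^{i-1}+s,\qquad|p_i'(r)|\ge\Delta^{i-\eta}-O(s)\ge\tfrac12\Delta^{i-\eta}.
\]
Here we used $s\le\Delta^{1+c}$. Since $p_i$ is a polynomial of degree at most $n$, these conditions define $O(1)$ intervals. Each has length $\ll(\Delta^{i-1}+s)\Delta^{\eta-i}$, which proves \eqref{eq:time}.

Partition $[0,1]$ into $O(\Delta/H)$ intervals $I$ of length at most $H/\Delta$. Suppose that $Y(r_0,w)>0$ for some $r_0\in I$. Then $w+u_{-r_0}\cN$ contains a point $w^*\in\bigcup\cQ$ such that $(r_0,w^*)$ is not crowded. Each cube of $\cQ$ has $\nu$-mass greater than $\theta s^l$. So by \eqref{eq:contain}, at most $\Delta^\eta G$ cubes of $\cQ$ meet $\bigcup_{r\in I}(w+u_{-r}\cN)$. Apply \eqref{eq:time} to these cubes, and sum over $I$. This gives
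\[
|\{r:Y(r,w)>0\}|\ll\Delta^{2\eta}\,\frac GH\Bigl(1+\frac s\Delta\Bigr).
\]
If $s\le\Delta$, the right side is $\ll\Delta^{2\eta-\gamma/n}=\Delta^{-\eta}$. If $s>\Delta$, it is $\ll\Delta^{2\eta+n\gamma+c-1/n}\le\Delta^{2\eta-2c}\le\Delta^{-\eta}$. Thus $\Prob(Y>0)\ll\Delta^{-\eta}$.

Since $Y\le1_{\{Y>0\}}m^{2\bb}$, we conclude from \eqref{eq:holder} and \eqref{eq:crude} that $\|Y\|_q\ll\Delta^{n\vare-\eta}$. Together with \eqref{eq:light} and \eqref{eq:X}, this proves the lemma once $\vare$ is small enough in terms of $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
It suffices to construct $\mu$ so that, for every $r\in[0,1]$, its support is covered by $O((\Xi\phi^\alpha(\bb))^{-1})$ translates of $\frac12u_{-r}P(\bb)$. Indeed, one of these translates then meets $F$ in a set of measure $\gg\Xi\phi^\alpha(\bb)$, and any point of that set will do.

Suppose first that $\alpha$ is not an integer, or that $L$ is bounded. Let $\mu$ be the product of the natural measures on $n+1$ self-similar Cantor sets in $[0,1]$, each of dimension $\alpha/(n+1)$. Its support is covered by $O(b_k^{-\alpha})$ balls of radius $b_k$. Each ball is covered by $O(\prod_{j<k}(b_k/b_j))$ translates of $\frac12u_{-r}P(\bb)$. The product of these two numbers is $O(1/\phi^\alpha(\bb))$, as required.

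Now let $\alpha=k$ and let $L$ be large. We adapt the classical construction of sets with small projections, in which the pieces are aligned in a new direction at each stage. Put $d=k(n+1-k)$. Let $M$ be the largest integer with $M^{-dM}\ge b_{k-1}/b_k$, and let $\zeta=M^{-d}$. Then $M\asymp L/\log L$ and $\zeta\asymp\Xi^{-1}$.

Let $W$ be the span of the last $k$ coordinate vectors, and let $\mathfrak p$ be the projection to the first $k$ coordinates. Every term in the expansion of $\det(\mathfrak pu_h|_W)$ is a constant multiple of $h^d$. Therefore
\begin{equation}\label{eq:det}
|\det(\mathfrak pu_h|_W)|\ll\zeta\qquad\text{for }|h|\le1/M.
\end{equation}

For $0\le i<M$, choose a $3\zeta$-separated set $G_i\subset B(0,1/2)$ of exactly $\zeta^{-k}$ points, all within distance $O(\zeta)$ of $u_{-i/M}W$. This is possible because $k\le n$, so that we can use boundedly many parallel layers. Let $\mu_0$ be the law of
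\[
\sum_{i<M}\zeta^ig_i+\zeta^Mx,
\]
where $g_i$ is uniform in $G_i$, the vector $x$ is uniform in $W\cap B(0,1)$, and all are independent.

For each $i\le M$, the measure $\mu_0$ is carried by $\zeta^{-ki}$ disjoint balls of radius $\zeta^i$, each of mass $\zeta^{ki}$. If $i<M$ and $\zeta^{i+1}\le s\le\zeta^i$, then a ball of radius $s$ meets $O(1)$ of these balls. In each of them it meets $O((s/\zeta^{i+1})^k)$ balls of the next generation. Hence $\mu_0(B(w,s))\ll s^k$ for $s\ge\zeta^M$. The choice of $x$ gives the same bound for $s<\zeta^M$.

Given $r\in[0,1]$, choose $i<M$ with $|r-i/M|\le1/M$. By \eqref{eq:det}, the set $\mathfrak pu_r(G_i+B(0,\zeta))$ lies in the $O(\zeta)$-neighbourhood of a parallelepiped in $\R^k$ of diameter $O(1)$ and volume $O(\zeta)$. So it is covered by $O(\zeta^{1-k})$ cubes of side $\zeta$. Applying this in each ball of generation $i$, we cover $\mathfrak pu_r(\supp\mu_0)$ by cubes of side $\zeta^{i+1}\ge b_{k-1}/b_k$ with total volume $O(\zeta)$. It follows that $b_k\supp\mu_0$ is covered by
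\[
O\bigl(\zeta\,b_k^k/(b_0\cdots b_{k-1})\bigr)
\]
translates of $\frac12u_{-r}P(\bb)$.

Finally, dilate $\mu_0$ by $b_k$, and let $\mu$ be the average of the translates of the resulting measure by the points of $b_k\Z^{n+1}\cap W\cap B(0,1)$. There are $\asymp b_k^{-k}$ such points. Then $\mu(B(w,s))\ll s^k$ for all $s>0$, and $\supp\mu$ is covered by $O(\zeta/\phi^k(\bb))$ translates of $\frac12u_{-r}P(\bb)$. Since $\zeta\asymp\Xi^{-1}$, the theorem follows.
\end{proof}

\end{document}
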